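\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathsf E}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[All twist coefficients]{A Closed Formula for All Twist Coefficients of Periodic Orbits of Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Zhang computed the first two twist coefficients of an elliptic billiard orbit of period two between mirrors that are symmetric about the orbit. We give a closed formula for every twist coefficient, for every period and without symmetry, and we find the exact order of its pole at every resonance. As applications, we decide the stability of all elliptic symmetric conic lenses, show that every resonance of the lemon billiard produces poles, and prove that Treschev's twistless table diverges for a residual set of rotation numbers.
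\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth symplectic map of the plane, defined near an elliptic fixed point $P$ with eigenvalues $\lambda^{\pm1}$. If $\lambda^k\ne1$ for $1\le k\le 2n+2$, then in a suitable symplectic coordinate $z=x+iy$ the map is in Birkhoff Normal Form:
\begin{equation}\label{BNF}
f(z)=e^{i\Theta(|z|^2)}z+O(|z|^{2n+2}),\qquad
\Theta(t)=\theta+\tau_1t+\dots+\tau_nt^n,\qquad \lambda=e^{i\theta}.
\end{equation}
When $f$ is odd, only even $k$ have to be excluded. The numbers $\tau_k$ are the twist coefficients. By Moser's theorem \cite[Theorem 2.13]{Mos}, if one of them is nonzero then $P$ is nonlinearly stable, that is, it is surrounded by arbitrarily small invariant circles.

For billiards one wants $\tau_n$ in terms of the geometry of the table. Kamphorst and Pinto-de-Carvalho \cite{KP} found $\tau_1$ for period two. Jin and Zhang \cite{JZ} found $\tau_2$ for period two when both mirrors are graphs of even functions. For unequal mirrors they made an ansatz for the poles, fitted the numerators and verified the outcome. Villanueva and Zhang \cite{VZ} obtained $\tau_1$ for period two in Minkowski billiards. For symmetric tables, the dependence of $\tau_n$ on the highest derivative of the mirror goes back to Colin de Verdi\`ere \cite{CdV}, and recursions for the table with a prescribed normal form are studied in \cite{T13,WZ,Ko}. The poles of $\tau_1$ at resonances were described by Moeckel \cite{Moe}, and a pole of $\tau_2$ in \cite[Proposition 4.1]{JZ}.

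In this paper we remove the restrictions in \cite{JZ} on the order, the period and the symmetry. We combine Percival's averaged action \cite{Pe} with a tree expansion and Lagrange inversion. Tree expansions are a standard tool for Lindstedt series \cite{El,Ga}. They have been used for normal forms of Hamiltonian equilibria \cite{AB,T26}, and by Koval \cite{Ko} for growth estimates in billiards.

\subsection{General periodic orbits}
Consider an elliptic orbit of period $p$. Let $\gamma_j(s)$, $j\in\bZ/p$, be the mirrors, parametrized by arc-length with the table on the left and the impact at $s=0$. Let $\kappa_j=1/R_j$ be their curvatures, $\vartheta_j\in(0,\pi)$ the angles between the mirrors and the orbit, and $L_j=|\gamma_{j+1}(0)-\gamma_j(0)|$. The billiard map $F$ preserves $ds\wedge du$, where $u=-\cos\vartheta$, and we put $f=F^p$. Let
\begin{equation}\label{len}
S_j(x,x')=|\gamma_{j+1}(x')-\gamma_j(x)|.
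\end{equation}
If no $\kappa_j(0)$ vanishes, one may use instead a local form of the generating function of Bialy and Mironov \cite{BM}:
\begin{equation}\label{ang}
S_j(x,x')=L_j\cos x'+2\sin(\vartheta_j+\delta)\int_0^\psi R_j(a)\sin(\psi-a)\,da,
\quad \psi=\tfrac{x+x'}2,\ \delta=\tfrac{x'-x}2 .
\end{equation}
Here $R_j$ is regarded as a function of the tangent angle. The Taylor coefficients of \eqref{ang} are linear in $L_j$ and the derivatives of $R_j$.

A sequence $(x_j)_{j\in\bZ}$ has \emph{phase} $\eta$ if $x_{j+p}=e^{i\eta}x_j$. We identify it with $(x_0,\dots,x_{p-1})\in\bC^p$. For $d\ge2$ sequences whose phases add up to $0$ modulo $2\pi$, put
\[
V(x^1\cdots x^d)=\sum_{j=0}^{p-1}\Big[\prod_{l=1}^d(x^l_j\pa_1+x^l_{j+1}\pa_2)\Big]S_j(0,0).
\]
Leaving one slot empty gives a vector $V(\cdot\,x^2\cdots x^d)\in\bC^p$. Define the $p\times p$ matrix $H(\eta)$ by $H(\eta)x=V(\cdot\,x)$ for $x$ of phase $\eta$. Deleting its row and column of index $0$ leaves a matrix $H^\circ$ that does not depend on $\eta$. For a variable $\omega$ near $\theta$ set
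\[
G_k=H(k\omega)^{-1}\quad(k\neq\pm1),\qquad
G_{\pm1}=0\oplus(H^\circ)^{-1},\qquad
v=\mathbf e_0-G_1H(\omega)\mathbf e_0,
\]
where $\mathbf e_0=(1,0,\dots,0)^T$. We give $v$ the phase $\omega$, and $\bar v=v(-\omega)$ the phase $-\omega$.

For $m\ge2$ let $\mathcal T_m$ be the finite set of trees with leaves labelled $1,\dots,2m$ whose inner vertices are unlabelled and have degree at least three. The first $m$ leaves have \emph{charge} $1$ and send out $v$. The others have charge $-1$ and send out $\bar v$. Direct all edges towards the last leaf. A vertex that receives $x^1,\dots,x^d$, of total charge $k$, sends on the sequence $-G_kV(\cdot\,x^1\cdots x^d)$, of charge $k$ and phase $k\omega$. The vertex next to the last leaf returns instead the number $V(\bar v\,x^1\cdots x^d)$, called the \emph{weight} of the tree. Define
\[
\Phi_1=V(v\bar v),\qquad
\Phi_m=\frac1{m!^2}\sum_{T\in\mathcal T_m}\operatorname{weight}(T),\qquad
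\Phi(\omega,\rho)=\sum_{m\ge1}\Phi_m(\omega)\rho^m .
\]
Each $\Phi_m$ is a rational function of $e^{i\omega}$. The subscripts $\rho$ and $\omega$ will denote partial derivatives.

\begin{thm}\label{main}
Let $n\ge1$ and suppose that $\lambda^k\ne1$ for $1\le k\le2n+2$. Then
\begin{equation}\label{formula}
\tau_n=-\frac1{n\,2^n}\Res_{\omega=\theta}\,[\rho^{-1}]\,
\frac{\Phi_{\rho\rho}}{\Phi_\rho\,(\Phi_\omega)^n},
\end{equation}
where $[\rho^{-1}]$ is the coefficient of $\rho^{-1}$ in the Laurent expansion at $\rho=0$. Only $\Phi_1,\dots,\Phi_{n+1}$ enter this formula.
\end{thm}

In particular, the general second coefficient takes only a few lines. For real $\omega$ put
\begin{align*}
\alpha&=-G_0V(\cdot\,v\bar v),&
\nu_1&=V(\cdot\,v\alpha)+V(\cdot\,\bar v\beta)+\tfrac12V(\cdot\,v^2\bar v),\\
\beta&=-\tfrac12G_2V(\cdot\,v^2),&
\nu_3&=V(\cdot\,v\beta)+\tfrac16V(\cdot\,v^3),
\end{align*}
where $\alpha,\beta$ have phases $0,2\omega$, and powers denote repeated arguments.

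\begin{cor}\label{two}
Let $A_m=\big((\omega-\theta)/\Phi_1\big)^m\Phi_m$. Then $\tau_1=-A_2(\theta)$ and $\tau_2=\frac34(2A_2A_2'-A_3)(\theta)$, with
\begin{align*}
\Phi_2={}&\tfrac14V(v^2\bar v^2)+\tfrac12V(v\bar v\alpha)+\tfrac12V(\bar v^2\beta),\\
\Phi_3={}&\tfrac1{36}V(v^3\bar v^3)+\tfrac14V(v^2\bar v^2\alpha)+\tfrac13\operatorname{Re}V(v\bar v^3\beta)
+\tfrac12V(v\bar v\alpha^2)+V(v\bar v\beta\bar\beta)\\
&+\operatorname{Re}V(\bar v^2\alpha\beta)+\tfrac16V(\alpha^3)+V(\alpha\beta\bar\beta)
-\bar\nu_1^TG_1\nu_1-\bar\nu_3^TG_3\nu_3 .
\end{align*}
\end{cor}

\subsection{Poles}
Call a table with an orbit $\cO_2$ of period two \emph{even} if both mirrors are symmetric about the orbit. In this case $f$ is odd. Write $\chi=\cos\theta$, let $\Psi_q$ be the minimal polynomial of $\cos(2\pi/q)$, and put $\bar q=\operatorname{lcm}(2,q)$. Set
\[
d_n(1)=5n-1,\quad d_n(2)=3n-1,\quad d_n(3)=2n-1,\quad
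d_n(q)=\max(n+3-q,0)\ \ (q\ge4).
\]

\begin{thm}\label{poles}
For every $n$ and every period,
\[
\tau_n=\frac{P_n\,\sin^{n+1}\theta}{(1-\chi)^{3n}(1+\chi)^{2n}\prod_{q\ge3}\Psi_q(\chi)^{d_n(q)}},
\]
where $P_n$ is a polynomial in $L_j$, $\cos\vartheta_j$, $(\sin\vartheta_j)^{\pm1}$ and $\kappa_j^{(l)}(0)$, $l\le2n$. For even tables,
\[
\tau_n=\frac{Q_n}{\sin^{3n-1}\theta\,\prod_{q\ge3}\Psi_q(\chi)^{d_n(\bar q)}}
\]
with such a polynomial $Q_n$. No exponent in either denominator can be lowered, already for period two.
\end{thm}

Thus, in the variable $\theta$, the pole of $\tau_n$ at a primitive $q$-th root of unity has order $d_n(q)$ in general and $d_n(\bar q)$ for even tables. For $n=2$ this accounts for the resonant factors in the ansatz of \cite[\S5]{JZ}.

\subsection{Symmetric billiards}
An even table is \emph{symmetric} if its two mirrors are congruent. As in \cite{JZ}, we then identify the mirrors by a half-turn and take $f=F$. This is the case $p=1$ of the formulas above. Let $R^{(k)}$ be the arc-length derivatives of the radius of curvature at the impact. Assume $0<L<2R$, so that $\chi=L/R-1$, and put $\varsigma=\sqrt{1-\chi^2}$. Define
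\begin{gather*}
w_0=L,\quad w_2=2R-L,\quad w_4=2R^2R''-w_2,\quad w_6=2R^4R^{(4)}+8R^3(R'')^2-w_4,\\
w_8=2R^6R^{(6)}+52R^5R''R^{(4)}+68R^4(R'')^3-w_6,\qquad
e_j=\sum_{l=0}^j(-1)^{j-l}\binom jl\frac{L^{l-1}w_{2l}}{w_2^l}.
\end{gather*}

\begin{thm}\label{three}
For a symmetric table, under the nonresonance conditions for \eqref{BNF},
\begin{align*}
\tau_1={}&-\frac{\varsigma^2}{16L}e_2,\qquad
\tau_2=-\frac{\varsigma^3}{3072L^2}\Big(8e_3+\frac{((2\chi-1)e_2-8)^2}{\chi}-18(2-\chi)e_2^2\Big),\\
\tau_3={}&-\frac{\varsigma^4}{18432L^3}\Big(e_4+\frac{(16\chi^2-28\chi+1)e_2-8(2\chi-1)}{\chi}e_3
+\frac{8(16\chi^2-12\chi+5)}{\chi^2}e_2\\
&\quad-\frac{2(36\chi^3-68\chi^2+26\chi-5)}{\chi^2}e_2^2
+\frac{5(40\chi^4-128\chi^3+120\chi^2-8\chi+1)}{8\chi^2}e_2^3\Big).
\end{align*}
\end{thm}

The first two formulas are \cite[Theorem 1.3]{JZ} in other variables.

\subsection{Applications}
A \emph{symmetric conic lens} is a symmetric table whose mirror is the conic $y^2=2Rx-(1-\mu)x^2$ near the origin, for some real $\mu$. Ellipses and lemons ($\mu=0$) are examples. This family contains a table with $\tau_1=\tau_2=0$, so $\tau_3$ is needed to classify it.

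\begin{thm}\label{conic}
For a symmetric conic lens with $0<L<2R$, the orbit $\cO_2$ is Lyapunov unstable if $L=R$ and $0\le\mu\le1$, or if $(L/R,\mu)$ is $(\frac12,1)$ or $(\frac32,\frac19)$. In all other cases it is nonlinearly stable.
\end{thm}

\begin{thm}\label{lemon}
Consider the lemon billiards with $R=1$ and $0<L<2$. At every $L$ for which $\lambda$ has finite order $q$, and for every $n\ge\bar q-2$, the function $\tau_n(L)$ has a pole of order exactly $n+3-\bar q$. The series $\sum\tau_nt^n$ diverges for a residual set of $L$.
\end{thm}

Treschev \cite{T13} showed that for each nonresonant value of $L/R$ there is a formal symmetric table, unique up to scale, with all $\tau_n=0$. Wang and Zhang \cite{WZ} proved that it is Gevrey for Diophantine rotation numbers. The divergence theorem of \cite{Ko} requires a nonzero third derivative and does not apply to it. We show that some arithmetic condition is necessary.

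\begin{thm}\label{tres}
For a residual set of values $L/R\in(0,2)$, Treschev's series diverges and belongs to no Gevrey class. For these values, $\cO_2$ is nonlinearly stable in every analytic symmetric table.
\end{thm}

Analytic elliptic points with Bruno rotation number are stable \cite{Ru}, so the last conclusion holds on a set that is both residual and of full measure. We do not know whether it holds for every irrational rotation number.

Section \ref{prelim} recalls the generating functions. Theorem \ref{main} is proved in \S\ref{all}, and Corollary \ref{two} and Theorems \ref{three} and \ref{conic} in \S\ref{low}. Theorem \ref{poles} is proved in \S\ref{secpoles}, and Theorems \ref{lemon} and \ref{tres} in \S\ref{res}.

\section{Preliminaries}\label{prelim}

\subsection{Generating functions}
For both choices of $S_j$, the $j$-th step of the billiard is the map $(x,y)\mapsto(x',y')$ given by
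\begin{equation}\label{gen}
y=\pa_1S_j(x,x'),\qquad y'=-\pa_2S_j(x,x'),\qquad \pa_1\pa_2S_j(0,0)\ne0,
\end{equation}
in coordinates with $dx\wedge dy=ds\wedge du$. For \eqref{len} this is classical, with $(x,y)=(s,u)$.

For \eqref{ang}, let $\mathbf n(\varphi)=(\cos\varphi,\sin\varphi)$. Take a line through a point $Z$, with direction $\varphi$, near the chord that arrives at $\gamma_j(0)$. Let $x$ be its angle with that chord and $y=\langle Z-\gamma_j(0),\mathbf n'(\varphi)\rangle$. The function
\[
\langle\gamma_{j+1}(0)-\gamma_j(0),\mathbf n(\varphi')\rangle
+\langle\gamma_j(s)-\gamma_j(0),\mathbf n(\varphi)-\mathbf n(\varphi')\rangle
\]
is critical in $s$ where the mirror reflects the direction $\varphi$ into $\varphi'$, and its critical value is \eqref{ang}. Differentiating in $\varphi$ and $\varphi'$ gives \eqref{gen}. For the line leaving the mirror at $(s,\vartheta)$ we have $dx\wedge dy=-\sin\vartheta\,d\vartheta\wedge ds=ds\wedge du$.

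After translating $y$, we may drop the constant and linear terms of $S_j$. The orbits are the solutions of
\begin{equation}\label{EL}
\pa_2S_{j-1}(x_{j-1},x_j)+\pa_1S_j(x_j,x_{j+1})=0.
\end{equation}

\subsection{The linearized equation}
Write $D_Pf=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$. A real elliptic matrix has $B\ne0$.

\begin{lem}\label{lin}
The matrix $H(\eta)$ is invertible unless $e^{i\eta}=\lambda^{\pm1}$, and $H^\circ$ is invertible. Moreover $H(\omega)v=\Phi_1\mathbf e_0$ and $\Phi_1=2(\cos\omega-\cos\theta)/B$.
\end{lem}

\begin{proof}
The rows of $H(\eta)x=0$ are the linearizations of \eqref{EL}. So $\ker H(\eta)$ consists of the linearized orbits of phase $\eta$. Likewise $\ker H^\circ$ consists of the linearized orbit segments with $x_0=x_p=0$, and these vanish because $B\neq0$. The vector $v$ is the segment with $x_0=1$ and $x_p=e^{i\omega}$. Its momenta are $y_0=(e^{i\omega}-A)/B$ and $y_p=(De^{i\omega}-1)/B$, and $H(\omega)v=(y_0-e^{-i\omega}y_p)\mathbf e_0$.
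\end{proof}

Since $H(-\eta)=H(\eta)^T$, we have $G_{-k}=G_k^T$. The weight of a tree is therefore the contraction of the tensors $V$ at its inner vertices with the matrices $-G_k$ on its inner edges and the vectors at its leaves. It does not depend on which leaf is last, and it is unchanged by permutations of leaves of equal charge. We call the tree with no inner edge the \emph{star}.

\section{Birkhoff Normal Form with All Twist Coefficients}\label{all}

We prove Theorem \ref{main} for any periodic sequence of generating functions \eqref{gen}. Under its hypothesis, both sides of \eqref{formula} are continuous functions of the $(2n+2)$-jets of the $S_j$. Indeed, charges in $\mathcal T_m$ satisfy $|k|\le m$, so Lemma \ref{lin} applies. Adding $cx^2$ to $S_0$ changes the trace of $D_Pf$ by $-2cB$. Hence we may assume that $\theta/\pi$ is irrational, and work with formal series.

\subsection{The averaged action}
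Consider trigonometric polynomials $x_j(\phi)$ with $x_{j+p}(\phi)=x_j(\phi+\omega)$. The $k$-th Fourier coefficient $\hat x(k)$ is a sequence of phase $k\omega$. Writing $\langle\cdot\rangle$ for the mean over $\phi$, set
\[
\cA=\sum_{j=0}^{p-1}\langle S_j(x_j,x_{j+1})\rangle
=\sum_{d\ge2}\frac1{d!}\sum_{k_1+\dots+k_d=0}V\big(\hat x(k_1)\cdots\hat x(k_d)\big).
\]
This is a function of $\omega$ and of the variables $\hat x_j(k)$, $0\le j<p$. We single out $\zeta_\pm=\hat x_0(\pm1)$ and call the remaining $\hat x_j(k)$ auxiliary.

\begin{pro}\label{reduce}
The critical point equations of $\cA$ in the auxiliary variables have a unique solution in formal series in $\zeta_\pm$ without constant term. Its coefficients are holomorphic at $\omega=\theta$, and the critical value is $\Phi(\omega,\zeta_+\zeta_-)$.
\end{pro}

\begin{proof}
The gradient of $\cA$ in $\hat x(-k)$ is $H(k\omega)\hat x(k)+\mathcal N_k$, where
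\[
\mathcal N_k=\sum_{d\ge2}\frac1{d!}\sum_{k_1+\dots+k_d=k}V\big(\cdot\,\hat x(k_1)\cdots\hat x(k_d)\big).
\]
By Lemma \ref{lin}, the equations are equivalent to
\begin{equation}\label{fix}
\hat x(k)=\delta_{k,1}\zeta_+v+\delta_{k,-1}\zeta_-\bar v-G_k\mathcal N_k ,
\end{equation}
and every $G_k$ is holomorphic at $\theta$. As $\mathcal N_k$ is at least quadratic, \eqref{fix} has a unique formal solution.

A product of $d$ exponential generating series, divided by $d!$, enumerates the unordered partitions of the labels into $d$ blocks. By induction, the monomial $\zeta_+^a\zeta_-^b/(a!\,b!)$ occurs only in $\hat x(a-b)$, and its coefficient is the sum of the sequences sent on by all rooted trees with $a$ positive and $b$ negative labelled leaves. In particular the critical value is a series in $\zeta_+\zeta_-$.

The $\zeta_-$-derivative of the solution differs from $\bar ve^{-i\phi}$ only in auxiliary variables. So the $\zeta_-$-derivative of the critical value is
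\[
\bar v^T\big(H(\omega)\hat x(1)+\mathcal N_1\big)=\Phi_1\zeta_++\bar v^T\mathcal N_1 .
\]
For $m\ge2$, the coefficient of $\zeta_+^m\zeta_-^{m-1}$ here is $\frac1{m!(m-1)!}\sum_{\mathcal T_m}\operatorname{weight}(T)=m\Phi_m$.
\end{proof}

\subsection{Recovering the normal form}

\begin{pro}\label{key}
There is a formal series $\rho(t)=ct+\cdots$ with $c>0$ such that
\begin{equation}\label{sys}
\Phi_\rho(\Theta(t),\rho(t))=0,\qquad 2\Phi_\omega(\Theta(t),\rho(t))=t .
\end{equation}
\end{pro}

\begin{proof}
Let $\mathcal B$ be a formal symplectic map with $f(\mathcal B(z))=\mathcal B(e^{i\Theta(|z|^2)}z)$. Let $(x_j(\phi),y_j(\phi))$ be the orbit of $\mathcal B(re^{i\phi})$. These are formal series in $r$ whose coefficients are trigonometric polynomials, and $x_{j+p}(\phi)=x_j(\phi+\omega)$ with $\omega=\Theta(r^2)$. The coefficients $\zeta_\pm$ are conjugate odd series in $r$ with nonzero linear terms. Thus $\rho=\zeta_+\zeta_-$ has the stated form in $t=r^2$.

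By \eqref{EL}, $(x_j)$ is critical for $\cA$ in all the variables $\hat x_j(k)$. So it solves \eqref{fix}, and by uniqueness it is the solution of Proposition \ref{reduce} with these values of $\omega$ and $\zeta_\pm$. Criticality in $\zeta_-$ gives $\Phi_\rho=0$.

Criticality also gives $\Phi_\omega=\pa\cA/\pa\omega$. In $\cA$, the variable $\omega$ occurs only through $x_p(\phi)=x_0(\phi+\omega)$. Therefore
\[
\Phi_\omega=\big\langle\pa_2S_{p-1}(x_{p-1},x_p)\,\pa_\phi x_p\big\rangle
=-\frac1{2\pi}\oint y_p\,dx_p=\frac{r^2}2 .
\]
The last step holds because a formal symplectic map changes $y\,dx$ by an exact form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Phi_1(\theta)=0\ne\Phi_1'(\theta)$, so \eqref{sys} determines $\Theta$ and $\rho$. The $\Phi_m$ with $m>n+1$ affect neither $\tau_n$ nor the right side of \eqref{formula}. Discard them, so that $\Phi$ is holomorphic near $(\theta,0)$. Let $\omega(\rho)$ be the root of $\Phi_\rho=0$ near $\theta$. Then $\omega'=-\Phi_{\rho\rho}/\Phi_{\rho\omega}$. Changing the variable from $t$ to $\rho$ gives
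\[
n\tau_n=\Res_{t=0}\frac{d\Theta}{t^n}
=-\Res_{\rho=0}\frac{\Phi_{\rho\rho}}{\Phi_{\rho\omega}(2\Phi_\omega)^n}\bigg|_{\omega=\omega(\rho)}
=-\Res_{\rho=0}\frac1{2\pi i}\oint\frac{\Phi_{\rho\rho}\,d\omega}{\Phi_\rho(2\Phi_\omega)^n}.
\]
The integral is over a small fixed circle about $\theta$. For small $\rho$, the function $\Phi_\omega/\rho$ has no zero inside it, and $\omega(\rho)$ is the only zero of $\Phi_\rho$. Exchanging the residue and the integral gives \eqref{formula}.
\end{proof}

We record two consequences of \eqref{sys}. First, $\Theta$ is unchanged if $\rho$ is multiplied by a function of $\omega$ that is holomorphic and nonzero at $\theta$. Second,
\begin{equation}\label{vanish}
\tau_1=\dots=\tau_n=0\iff\Phi_2(\theta)=\dots=\Phi_{n+1}(\theta)=0 .
\end{equation}

\section{Birkhoff Normal Form with First Three Twist Coefficients}\label{low}

\begin{proof}[Proof of Corollary \ref{two}]
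Rescale $\rho$ so that $\Phi=(\omega-\theta)\rho+A_2\rho^2+A_3\rho^3+\cdots$. With $I=t/2$, the system \eqref{sys} gives
\[
\rho=I-A_2'I^2+\cdots,\qquad \Theta-\theta=-2A_2I+(6A_2A_2'-3A_3)I^2+\cdots .
\]
To find $\Phi_2$ and $\Phi_3$, put $\zeta_\pm=\zeta$. The solution of \eqref{fix} is $\zeta X_1+\zeta^2X_2+\cdots$, with $X_1=ve^{i\phi}+\bar ve^{-i\phi}$ and $X_2=\alpha+\beta e^{2i\phi}+\bar\beta e^{-2i\phi}$. Its cubic term has the Fourier coefficients $-G_1\nu_1$, $-G_3\nu_3$ and their conjugates. Substitute this into $\cA$. The coefficient of $\zeta^4$ is the mean of $\frac1{24}V(X_1^4)+\frac14V(X_1^2X_2)$. That of $\zeta^6$ is the mean of
\[
\tfrac1{720}V(X_1^6)+\tfrac1{24}V(X_1^4X_2)+\tfrac14V(X_1^2X_2^2)+\tfrac16V(X_2^3)
-\bar\nu_1^TG_1\nu_1-\bar\nu_3^TG_3\nu_3 ,
\]
since the higher terms of the solution drop out by criticality. Expanding gives the stated formulas.
\end{proof}

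\subsection{Symmetric tables}\label{sym}
Here $p=1$ and $G_{\pm1}=0$. By \eqref{sys} we have $\Phi_1'(\theta)>0$, and $B=L$ in the coordinates $(s,u)$, so $\sin\theta=-\varsigma$.

Adding $g(x)-g(x')$ to $S$ does not change $V$. We may thus replace \eqref{ang} by $S=w(\psi)\cos\delta$, where $w$ is the even solution of $w''+w=2R(\psi)$ with $w(0)=L$. Since $d/d\psi=R\,d/ds$, the numbers $w_{2l}$ of the introduction are the derivatives $w^{(2l)}(0)$. Also $w_2/L=\tan^2(\theta/2)$.

Define a linear functional on polynomials in $X$ by $\sE X^{2l}=L^{l-1}w_{2l}/w_2^l$ and $\sE X^{2l+1}=0$. Then $e_j=\sE(X^2-1)^j$, with $e_0=1$ and $e_1=0$. The series $S/L$ is the even part of $\sE\exp(X\psi\tan\frac\theta2+i\delta)$. So $V=0$ in odd degree. On an even number of sequences $x_j=e^{ijk\omega}$, with $k=k_1,\dots,k_d$, we get
\begin{equation}\label{vertex}
V=L\prod_l\Big(\frac{1+e^{ik_l\omega}}2\tan\frac\theta2\Big)\cdot\sE\prod_l(X+t_{k_l}),
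\qquad t_k=\frac{\tan(k\omega/2)}{\tan(\theta/2)} .
\end{equation}
Only trees whose inner vertices have even degree contribute. By induction, every edge of such a tree splits the leaves into two sets of odd size, and so has odd charge.

We shall use the following \emph{rescaling rule}. If $V$ is multiplied in all degrees $d\ge2$ by $c\prod_lc_{k_l}$, then every weight is multiplied by $c$ and by the factors $c_{\pm1}$ of its leaves. The other factors cancel along the inner edges.

\begin{proof}[Proof of Theorem \ref{three}]
By continuity we may take $\theta/\pi$ irrational. After rescaling $\rho$, we can compute $\Phi/L$ with the factor $\sE\prod(X+t_{k_l})$ at each vertex and $1/(t_k^2-1)$ on each inner edge.

Apart from the stars, the contributing trees with $m\le4$ are these:
\begin{itemize}
\item the tree $(+++)(---)$;
\item the eight trees of the forms $(+++)(+----)$ and $(---)(-++++)$;
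\item the sixteen chains $(+++)(+-)(---)$.
\end{itemize}
Each bracket lists the leaves at one vertex. Put $\xi=t_1^2-1$, $D=t_3^2-1$ and
\[
U=\sE(X+t_1)^3(X-t_3)=e_2+1+3t_1^2-(3t_1+t_1^3)t_3 .
\]
Then $\Phi/L=-\xi\rho+\frac14(e_2+\xi^2)\rho^2+W_3\rho^3+W_4\rho^4+\cdots$, where
\begin{align*}
36W_3&=e_3-3e_2\xi-\xi^3+U^2/D,\\
576W_4|_{\xi=0}&=e_4+8\big(e_3+(5-3t_3)e_2\big)U/D+16e_2U^2/D^2 .
\end{align*}
We have $t_3=t_1\frac{2\cos\omega+1}{2\cos\omega-1}$ and $\frac{d\omega}{d\xi}=\frac{\sin\omega}{2(1+\xi)}$. With $M=(2\chi-1)e_2-8$, this gives at $\xi=0$
\[
\frac UD=\frac{(2\chi-1)M}{8\chi},\qquad \frac{U^2}D=\frac{M^2}{8\chi},\qquad
\frac d{d\xi}\frac{U^2}D=-\frac{3M\big(32\chi+8+(2\chi+1)e_2\big)}{64\chi^2}.
\]
It also gives $\omega-\theta=-\frac\varsigma2b(\xi)$, where
\[
b(\xi)=\xi+b_2\xi^2+b_3\xi^3+\cdots,\qquad b_2=\frac{\chi-2}4,\qquad b_3=\frac{2\chi^2-6\chi+7}{24}.
\]
Now \eqref{sys} says that $(\xi,\rho)$ is the critical point of $\Phi/L+Jb(\xi)$, where $J=\varsigma t/(4L)$. The critical value $E(J)=\sum E_kJ^k$ satisfies $E'(J)=b(\xi)$. Hence
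\[
\tau_n=-\frac{(n+1)\varsigma^{n+1}}{2(4L)^n}E_{n+1}.
\]
At the critical point $\xi=\frac12e_2J+O(J^2)$ and $\rho=J+b_2e_2J^2+O(J^3)$. Substitution gives, with $W_3,W_3',W_4$ taken at $\xi=0$,
\begin{gather*}
E_2=\tfrac14e_2,\qquad E_3=W_3+\tfrac14b_2e_2^2,\\
E_4=W_4+\tfrac12e_2W_3'+3b_2e_2W_3+\tfrac1{16}e_2^2+\tfrac18(b_3+2b_2^2)e_2^3 .
\end{gather*}
Collecting terms proves the theorem.
\end{proof}

As a check, take the minor axis of the ellipse $x^2/b^2+y^2=1$. With $a=1/(1-b^2)$ one has $e_2=-4a$, $e_3=8a(2a+5)$ and $e_4=-16a(4a^2+55a+52)$. The poles at $\chi=0$ cancel, and
\[
\tau_1=\frac b2,\qquad\tau_2=\frac{3b(3-2b^2)}{32\sqrt{1-b^2}},\qquad
\tau_3=\frac{b(69-94b^2+40b^4)}{384(1-b^2)} .
\]
Expanding the action integrals in elliptic coordinates gives the same three values.

\subsection{Conic lenses}

\begin{proof}[Proof of Theorem \ref{conic}]
The conic has $R(\psi)=R(1-\mu\sin^2\psi)^{-3/2}$. Thus
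\[
\frac{w_4+w_2}{2R}=3\mu,\quad \frac{w_6+w_4}{2R}=45\mu^2-12\mu,\quad
\frac{w_8+w_6}{2R}=1575\mu^3-900\mu^2+48\mu .
\]
First let $\chi\ne0$ and put $k=(1+\chi)/(1-\chi)$. The orbit is stable unless $\tau_1=0$, which means $3\mu k=1$. In that case
\[
e_3=4-4k^2,\qquad e_4=\tfrac{124}3-\tfrac{140}3k-68k^2+20k^3,
\]
and $\tau_2$ is a nonzero multiple of $(1-\chi)^2-2\chi^2$. Moser's theorem gives stability unless $\chi=\pm\frac12$ or $\chi=\sqrt2-1$. At $\chi=\sqrt2-1$ there is no resonance, since the algebraic conjugate of $\chi$ is less than $-1$. The bracket in $\tau_3$ equals $-\frac83(50+31\sqrt2)\neq0$ there, so the orbit is stable.

Next let $\chi=0$. The normal form is $z\mapsto\lambda(z+i\tau_1z^2\bar z+c\bar z^3)+\cdots$, and by \cite[\S3.1]{JZ},
\begin{equation}\label{four}
\tau_1=\frac{1-3\mu}{8R},\qquad |c|=\frac{|1+\mu|}{8R}.
\end{equation}
An analytic area-preserving map of this form with $\lambda=\pm i$ is nonlinearly stable if $|\tau_1|>|c|$ and unstable if $|\tau_1|<|c|$; see \cite{Ma,Si}. This settles all $\mu\ne0,1$.

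Four tables remain. Each has a smooth curve of fixed points of $F^N$ through $P$:
\begin{itemize}
\item $L=R$, $\mu=0$, $N=4$. Each vertex is the center of the opposite mirror. Take the rays through a vertex.
\item $L=R$, $\mu=1$, $N=4$. The parabolas are confocal. Take the rays parallel to the axis.
\item $L=R/2$, $\mu=1$, $N=6$. Each vertex is the focus of the opposite mirror. Take the rays parallel to the axis.
\item $L=3R/2$, $\mu=\frac19$, $N=6$. The foci of each mirror are the midpoint and the opposite vertex. Take the rays through the midpoint.
\end{itemize}
In each case the lowest term of $F^N-\mathrm{id}$ is the Hamiltonian field of a form $r^N(a+b\cos(N\phi+\phi_0))$. Here $a$ is a nonzero multiple of $\tau_{N/2-1}$, so $a\neq0$. The zeros of this form on the unit circle have multiplicity at most two.

Straighten the curve to $y=0$ by a symplectic change. Area preservation gives $F^N(x,y)=(x+yA,\,y+y^2B)$ with $A=O(r^{N-2})$ and $B=O(r^{N-3})$. The form is then divisible by $y^2$ but not by $y^3$. So in the sector $0<y\le\eta x\le\eta^2$,
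\[
A=x^{N-2}\big(C+O(\eta)\big),\qquad B=-x^{N-3}\big(\tfrac{N-2}2C+O(\eta)\big),\qquad C\ne0 .
\]
Reversing the sign of $y$ if necessary, assume $C>0$, and fix a small $\eta$. As long as $x\le\eta$, an orbit that starts in the sector stays in it, because $x$ increases and $y$ decreases while remaining positive. Also $yx^N$ increases. Hence $y$, and with it the increment of $x$, is bounded away from zero. Every such orbit reaches $x>\eta$, which proves instability.
\end{proof}

\section{Poles of the Twist Coefficients}\label{secpoles}

We use interpolating Hamiltonians, a classical device near resonances; see \cite{Ba,GG}. Put $I=z\bar z/2$, and choose signs so that a Hamiltonian $h(I)$ has time-one map $z\mapsto e^{ih'(I)}z$.

\subsection{Upper bounds}
Let $\mathcal J$ be the group of $(2n+1)$-jets of symplectic maps of $(\bC^2,0)$. It is a connected smooth affine algebraic group. Its Lie algebra $\mathfrak g$ consists of the Hamiltonians with terms of degrees $2$ to $2n+2$. The Birkhoff construction makes $\tau_n$ a rational function of $f$ and $\lambda$, regular where $\lambda^k\ne1$ for $k\le2n+2$. The change $(z,\bar z)\mapsto(\bar z,-z)$ shows that replacing $\lambda$ by $\lambda^{-1}$ multiplies $\tau_n$ by $(-1)^{n+1}$. So $\tau_n/\sin^{n+1}\theta$ is a rational function on $\mathcal J$.

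Let $f_0\in\mathcal J$ have an eigenvalue $e^{i\theta_0}$ of order $q$ and a linear part other than $\pm\mathrm{id}$. Write its Jordan decomposition as $f_0=\sigma\exp K_0$. After a conjugation, $\sigma$ is linear of order $q$. Split $\mathfrak g=\mathfrak g^\sigma\oplus\mathfrak m$ into the kernel and the image of $\operatorname{Ad}\sigma-1$. Since $\operatorname{ad}K_0$ is nilpotent and commutes with $\operatorname{Ad}\sigma$, the differential of $\exp$ at $K_0$ is invertible on $\mathfrak g^\sigma$, and $\operatorname{Ad}f_0-1$ is invertible on $\mathfrak m$. Therefore
\[
\mathfrak m\times\mathfrak g^\sigma\to\mathcal J,\qquad(Y,K)\mapsto\exp(Y)\,\sigma\exp(K)\exp(-Y)
\]
is a local biholomorphism at $(0,K_0)$. Every $f$ near $f_0$ is thus conjugate to $\sigma\exp K$, where $K$ is $\sigma$-invariant and holomorphic in $f$.

Let $h=\eps I+\sum_{k\geq2}h_kI^k$ be the Birkhoff normal form of $K$, with $\eps=\theta-\theta_0\neq0$. The normalization of $K$ commutes with $\sigma$, so $\tau_n=(n+1)2^{-n}h_{n+1}$. The coefficient $h_{n+1}$ is a polynomial in $\eps^{-1}$ and the coefficients $K_{jk}$ of $z^j\bar z^k$, $j+k\ge3$. Scaling $K$, scaling $(z,\bar z)$ and rotating $z$ show that its monomials have the form
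\begin{equation}\label{mono}
\eps^{1-m}\prod_{l=1}^mK_{j_lk_l},\qquad\sum_l(j_l+k_l-2)=2n,\qquad\sum_l(j_l-k_l)=0 .
\end{equation}

For $q=3$ we have $m\le2n$, so the order of the pole is at most $2n-1$. Equality requires all factors to be $K_{30}$ or $K_{03}$.

Let $q\ge4$. Every factor has degree at least $4$, and at least $q$ if $j_l\ne k_l$. A function of $I$ is its own normal form, so a monomial with $m\ge2$ has a factor with $j_l\ne k_l$. By \eqref{mono} it has at least two. Hence $2n\ge2(q-2)+2(m-2)$, that is, $m-1\le n+3-q$. Equality requires all factors to be $K_{22}$, $K_{q0}$ or $K_{0q}$. For $q\ge5$ it requires exactly one $K_{q0}$ and one $K_{0q}$.

Let $q\le2$. A linear symplectic change, holomorphic in $f$, brings $K$ to the form $\frac12(y^2+\eps^2x^2)+\sum K'_{jk}x^jy^k$. The substitution $(x,y)\to(\eps^{-1/2}x,\eps^{1/2}y)$ turns the quadratic part into $\eps I$ and multiplies $K'_{jk}$ by $\eps^{(k-j)/2}$. By the first two parts of \eqref{mono}, a monomial of degree $m$ in the $K'_{jk}$ has a pole of order $2m+n-1-\sum k_l$. For $q=1$ this is at most $5n-1$, with equality only for $(K'_{30})^{2n}$. For $q=2$ the Hamiltonian is even, so $m\le n$. The order is then at most $3n-1$, with equality only for $(K'_{40})^n$.

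We have shown that $\tau_n=O(\eps^{-d_n(q)})$ near $f_0$. So the rational function $P_n$ defined by the first formula of Theorem \ref{poles} is locally bounded on $\mathcal J$, except possibly at jets with linear part $\pm\mathrm{id}$. These have codimension three. Hence $P_n$ is regular, that is, a polynomial in the Taylor coefficients of $f$. Those are polynomials in the quantities listed in the theorem, as one sees by repeatedly differentiating the usual formula for $DF$ in $(s,u)$, as in \cite[\S2.1]{JZ}.

For even tables, use the group of odd jets. Then $K$ is also invariant under $-\mathrm{id}$, which replaces $q$ by $\bar q$. This gives the second formula.

\subsection{The leading terms}
We must check that the extremal monomials occur. For $q\ge4$ they come from $K=K^0(I)+K_{q0}z^q+K_{0q}\bar z^q$, where $K^0=\eps I+4K_{22}I^2$. The normal form $h$ is the inverse function of the mean of $I$ over the level curve $K=E$. Expanding this mean to second order gives
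\[
h=K^0-K_{q0}K_{0q}\frac d{dI}\frac{(2I)^q}{\eps+8K_{22}I}+O\big((K_{q0}K_{0q})^2\big).
\]
So for $n\ge q-2$, the coefficient $h_{n+1}$ contains a nonzero multiple of
\begin{equation}\label{lead}
K_{q0}K_{0q}K_{22}^{\,n+2-q}\,\eps^{-(n+3-q)} .
\end{equation}
The cases $q=1,2,3$ are covered by the first three Hamiltonians of the next lemma. The fourth will be used for lemons.

\begin{lem}\label{hyper}
For each of the Hamiltonians
\[
I+I^{3/2}\cos^3\phi,\quad I+I^2\cos^4\phi,\quad I+I^{3/2}\cos3\phi,\quad I+I^2\cos^22\phi,
\]
all coefficients $h_k$, $k\ge2$, are nonzero.
\end{lem}

\begin{proof}
By Lagrange inversion, the mean of $I$ on the level $E$ is $\sum_{k\ge0}a_kE^{k+1}$, where
\[
a_k=\frac{(3k)!\,\langle g^{2k}\rangle}{(2k)!\,(k+1)!}\ \text{ for }I+I^{3/2}g,\qquad
a_k=\frac{(2k)!\,\langle(-g)^k\rangle}{k!\,(k+1)!}\ \text{ for }I+I^2g .
\]
In the four cases $a_{k+1}/a_k=C\frac{k(k+1)+\nu}{(k+1)(k+2)}$, with $C\ne0$ and $\nu=\frac5{36},\frac3{16},\frac29,\frac14$ respectively. Rescale so that $C=1$, and denote the mean again by $I(E)$. It satisfies $E(1-E)I''=\nu I$. We show that the inverse series $E(I)=I+\sum h_kI^k$ has all $h_k<0$.

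Let primes now denote $d/dI$. Put $A=I/E$, $Z=IA'/A=1-AE'$, $U=E'/(1-E)$ and $W=(E')^3/(1-E)$. The differential equation gives
\[
E''=-\nu AW,\qquad U'=U^2(1-\nu+\nu Z),\qquad W'=UW(1-3\nu+3\nu Z),
\]
with $A(0)=U(0)=W(0)=1$. Suppose that $h_2,\dots,h_{k+1}<0$ for some $k\geq0$. Then $A$, $\log A$ and $Z$ have nonnegative coefficients up to degree $k$. Since $\nu<\frac13$, the series $U$ and $W$ have positive coefficients up to degree $k$. The first equation now gives $h_{k+2}<0$.
\end{proof}

\subsection{Sharpness for billiards}
Take period two with $0<R_0<R_1$. As $L$ runs over $[R_1,R_0+R_1]$, the number $\chi=2(1-L/R_0)(1-L/R_1)-1$ increases from $-1$ to $1$, and $D_Pf$ is never $\pm\mathrm{id}$. Fix $L$ at a resonance of order $q$. It remains to choose the higher derivatives of the mirrors so that the leading coefficient of $\tau_n$ is nonzero.

Changing $\kappa_j^{(d-2)}(0)$ by $c$, where $d\geq3$, changes the total length by $-2cs_j^d/d!$ plus higher terms. Up to conjugacy and higher terms, $f$ is composed with the time-one map of a nonzero multiple of $cs_j^d$, where $s_j$ is regarded as a linear function on phase space. The terms of $K$ of degree less than $d$ do not change.

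If $q\le2$, then $\operatorname{ad}(y^2/2)=\pm y\pa_x$ creates no term $x^d$. So $K'_{d0}$ changes by a nonzero multiple of $c$, provided that $s_j\ne0$ on the eigenline $y=0$. This holds for at least one of the two mirrors. We can therefore make $K'_{30}$ or $K'_{40}$ nonzero, as required.

If $q\ge3$, then $s_j=a_jz+\bar a_j\bar z$ with $a_j\ne0$, and $K$ changes in degree $d$ by a nonzero multiple of the $\sigma$-invariant part of $cs_j^d$. For $q=3$ we make $K_{30}\ne0$. For $q\ge5$ we first make $K_{22}\ne0$ and then $K_{q0}\ne0$. Note that $K_{0q}=\overline{K_{q0}}$.

For $q=4$, the leading coefficient is a homogeneous polynomial in $K_{22}$ and $|K_{40}|$, and it is not zero by \eqref{lead}. Rotate $z$ so that $a_0$ is real. The linearization of \eqref{EL} shows that $a_1$ is a real multiple of $1+\lambda=1\pm i$, so $a_1^4<0$. Thus $\kappa_0''$ and $\kappa_1''$ move $(K_{22},K_{40})$ in the independent directions $(6,1)$ and $(6,-1)$, and the leading coefficient does not vanish identically.

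For even tables the same choices apply with $\bar q$ in place of $q$, since they then use only even $d$. This completes the proof of Theorem \ref{poles}. \qed

\section{Twist Coefficients of Symmetric Billiards at Resonances}\label{res}

Consider a symmetric table for which $\lambda$ has order $q\ge3$, and put $N=\bar q$. Let $\Omega$ be the sum of the weights, at $\omega=\theta$, of the trees with $N$ labelled leaves that all send out $v$. As in \S\ref{sym}, only trees with inner vertices of even degree are counted. The weights are defined because $\lambda^N=1$ and the inner edges have odd charges $3\le k\le N-3$, for which $\lambda^{k\pm1}\ne1$.

\begin{lem}\label{obs}
We have $\Omega=0$ if and only if there is an odd series $x(z)=z+\cdots$ such that $x_j=x(\lambda^jz)$ solves \eqref{EL} modulo $z^N$. If $\Omega\ne0$, then $K_{N0}\ne0$.
\end{lem}

\begin{proof}
As in Proposition \ref{reduce}, the equations of degree at most $N-3$ determine the coefficients of $x$ up to that degree as sums over rooted trees. Since $H((N-1)\theta)=0$, the equation of degree $N-1$ reads $\Omega/(N-1)!=0$. If $K_{N0}=0$, then $K$ is a function of $z\bar z$ up to degree $N$. The normalized map then sends $(z,0)$ to $(\lambda z,0)$ modulo $z^N$. The image of this complex line under the odd normalizing map supplies $x(z)$.
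\end{proof}

The next lemma lets us evaluate tree sums modulo $2$.

\begin{lem}\label{swap}
If a tree is unchanged by the transposition of two leaves, then no inner edge separates these leaves.
\end{lem}

\begin{proof}
Suppose that an inner edge splits the leaves into $A\ni a$ and $B\ni b$. Both sets have at least two elements. Transposing $a$ and $b$ gives a splitting $A',B'$ by another edge. All four intersections of $A,B$ with $A',B'$ are nonempty. This is impossible, because removing two edges from a tree leaves three components.
\end{proof}

For odd $q$, let $\mathfrak o$ be the localization of $\bZ[\lambda]$ at a prime above $2$, and write $\equiv$ for congruence modulo its maximal ideal. Since $\prod_{k=1}^{q-1}(1-\lambda^k)=q$, every nonzero $\lambda^k-1$ is a unit. Put $\Lambda_k=\lambda^k+\lambda^{-k}$. Then
\[
\Lambda_k-\Lambda_1=\lambda^{-k}(\lambda^{k+1}-1)(\lambda^{k-1}-1)
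\]
is a unit for odd $k$ with $3\le|k|\le N-3$.

If the weights lie in $\mathfrak o$ and are preserved by a $2$-group of permutations of the leaves, then only the invariant trees contribute to their sum modulo the maximal ideal. Suppose that the leaves can be grouped in pairs of equal charge, and take the group generated by the transpositions of these pairs. Every inner edge has an odd number of leaves on each side, so it separates some pair. By Lemma \ref{swap} only the star is invariant. In this situation,
\begin{equation}\label{star}
\sum_T\operatorname{weight}(T)\equiv\operatorname{weight}(\text{star}).
\end{equation}

\subsection{Lemon billiards}

\begin{proof}[Proof of Theorem \ref{lemon}]
We may take $S=2\cos\frac{x'-x}2-(1-\chi)\cos x'$. We first show that $\Omega\ne0$.

Let $q$ be odd. By the rescaling rule, the vertex of even degree $d$ may be taken to be $\prod_l(\lambda^{k_l}-1)-2^{d-2}(2-\Lambda_1)$. For $d=2$ this is the unit $\Lambda_1-\Lambda_k$. So all weights lie in $\mathfrak o$, and by \eqref{star} their sum is congruent to the unit $(\lambda-1)^N$.

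Let $q$ be even, so that $N=q$. The number $\Omega$ is a rational expression in $\lambda$ with rational coefficients. By Galois conjugation we may assume $\lambda=e^{2\pi i/q}$. Put $\sigma_k=\sin(k\pi/q)$. Equation \eqref{EL} is
\[
\sin\frac{x_{j+1}-x_j}2-\sin\frac{x_j-x_{j-1}}2+2\sigma_1^2\sin x_j=0 .
\]
Suppose that $x(z)$ is as in Lemma \ref{obs}. Write $x(iz)=iX(z)$ with $X=\sum X_kz^k$ and $X_1=1$, and let $Y=\sum Y_kz^k=\sin(\sum\sigma_kX_kz^k)$. The equation becomes $\sigma_kY_k=\sigma_1^2[z^k]\sinh X$ for $k<q$. Since $\sigma_kX_k=[z^k]\arcsin Y$, we get
\[
(\sigma_k^2-\sigma_1^2)X_k=\sigma_1^2[z^k](\sinh X-X)+\sigma_k[z^k](\arcsin Y-Y).
\]
The odd Taylor coefficients of $\sinh$ and $\arcsin$ are positive, and $\sigma_k>\sigma_1>0$ for $1<k<q-1$. By induction $X_k,Y_k>0$ for odd $k<q-1$. For $k=q-1$ the right side is then positive while the left side is zero. This contradiction shows that $\Omega\ne0$.

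Thus $K_{N0}\ne0$, and $4K_{22}=\tau_1=\frac18$. For $N\ge6$ the order of the pole follows from \eqref{lead}. For $N=4$, \eqref{four} gives $|c|=\tau_1$. After a rotation, the quartic part of $K$ is $I^2(\tau_1+|c|\cos4\phi)=\frac14I^2\cos^22\phi$, and Lemma \ref{hyper} applies.

Finally, for each integer $C$, the set of $L$ with $|\tau_n(L)|\le C^n$ for all $n$ is closed and misses the dense set of resonances. Baire's theorem gives the last assertion.
\end{proof}

\subsection{Treschev's table}
By \eqref{vertex}, the star contributes a nonzero multiple of $e_j$ to $\Phi_j(\theta)$, and the other trees involve only $e_2,\dots,e_{j-1}$. So by \eqref{vanish}, all twist coefficients vanish exactly when $e_j=e_j^*(\lambda)$ for all $j$, where the $e_j^*$ are certain rational functions. These define Treschev's table. Theorem \ref{three} gives $e_2^*=0$ and $e_3^*=-8/\chi$.

\begin{pro}\label{tpole}
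If $\lambda_0$ has order $q=2^a+1$, $a\ge1$, then $e^*_{2q-1}$ has a pole at $\lambda_0$.
\end{pro}

\begin{proof}
Here $N=2q$. For $j\le N-2$, the contributing trees in $\mathcal T_j$ have odd charges $|k|\le N-3$, so $e_j^*$ is regular at $\lambda_0$. Take $\lambda=\lambda_0$, $\omega=\theta$ and $e_j=e_j^*(\lambda_0)$ for these $j$. Put $g_j=e_j/2^{j+1}$, so that $g_0=\frac12$ and $g_1=0$.

\emph{Step 1: integrality.} Write $X=1+2Y$ and
\[
C_k=(\lambda^k+1)(\lambda-1),\qquad \ell_k=\tfrac12C_k(X+t_k)=C_kY+\lambda^{k+1}-1 .
\]
By \eqref{vertex} and the rescaling rule, the vertex of degree $2j$ may be taken to be $\widetilde V=2^{j-1}\sE\prod_l\ell_{k_l}$. For $j=1$ this is $\lambda(\Lambda_1-\Lambda_k)$, a unit on every contributing inner edge. For $j\geq2$, expand $\prod_l\ell_{k_l}=\sum_{r\le j}(\alpha_r+\beta_rY)(Y^2+Y)^r$ over $\bZ[\lambda]$. Then $\alpha_j=\prod_lC_{k_l}$ and $\beta_j=0$. Since $X^2-1=4(Y^2+Y)$ and $\sE$ kills odd polynomials in $X$,
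\begin{equation}\label{adic}
\widetilde V=\alpha_jg_j+\sum_{r<j}2^{j-r-1}(2\alpha_r-\beta_r)g_r .
\end{equation}
The star in $\mathcal T_j$ has weight $(C_1C_{-1})^jg_j$, and $C_{\pm1}$ are units. By induction, the equation $\Phi_j(\theta)=0$ gives $g_j\in\mathfrak o$ for $2\le j\le q$. By \eqref{star} it also gives $g_j\equiv0$ for even $j\geq2$. Hence \eqref{adic} yields
\begin{equation}\label{odd}
\widetilde V\equiv g_j\prod_lC_{k_l}\qquad\text{for odd $j$ with }3\le j\le q .
\end{equation}

\emph{Step 2: $g_j$ is a unit for $j=2^b+1\le q$, $b\geq1$.} For $b=1$ we have $g_3=-1/\Lambda_1$. This is a unit, because $\Lambda_k\equiv\lambda^{-k}(\lambda^k-1)^2$.

Let $b\ge2$. In $\mathcal T_j$ set aside one positive and one negative leaf. The rest form two blocks, each of $2^b$ leaves of equal charge. Let a Sylow $2$-subgroup of the symmetric group act on each block independently. It is transitive on the block and contains the transpositions of a partition of the block into pairs. By Lemma \ref{swap} and parity, every inner edge of an invariant tree separates the two special leaves. So all inner vertices lie on the path between these leaves, and they are fixed by the group. By transitivity, each block is attached to a single vertex.

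Besides the star there are therefore just two invariant trees. Each has two vertices of degree $2j'$, where $j'=2^{b-1}+1$. Their inner edges have charges $\pm j$ and $\pm(j-2)$. We have
\[
\frac{C_kC_{-k}}{\lambda(\Lambda_1-\Lambda_k)}\equiv\frac{\Lambda_1\Lambda_k}{\Lambda_1+\Lambda_k},
\qquad \Lambda_j+\Lambda_{j-2}=\Lambda_1\Lambda_{j-1}.
\]
So \eqref{odd} and $\Phi_j(\theta)=0$ give
\[
g_j\equiv g_{j'}^2\,\frac{\Lambda_1^3\Lambda_{j-1}}{(\Lambda_1+\Lambda_j)(\Lambda_1+\Lambda_{j-2})} .
\]
The right side is a unit by induction, since $q$ does not divide $j-1=2^b$.

\emph{Step 3: the pole.} By \eqref{star} and \eqref{odd}, the rescaled sum $\Omega$ is congruent to the unit $C_1^Ng_q$. Thus $\Omega\ne0$.

Return to the unscaled weights, and let $\lambda\to\lambda_0$ along the unit circle in the identity $\Phi_{N-1}(\theta)=0$. A tree in $\mathcal T_{N-1}$ has an edge of charge $\pm(N-1)$ only if that edge separates all positive leaves from all negative ones. Summing over the two halves separately, these trees contribute
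\[
-\frac{|\Omega|^2+o(1)}{H((N-1)\theta)},
\]
which is unbounded. All the other trees, except the star, have bounded weights. Hence the weight of the star, and with it $e^*_{N-1}$, is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tres}]
The primitive $q$-th roots of unity become dense in the circle as $q\to\infty$. So the poles in Proposition \ref{tpole} form a dense set. For each integer $C$, the set of $L/R$ with $|e_j^*|\le(Cj)^{Cj}$ for all $j\geq2$ is therefore closed and nowhere dense. Remove these sets and the resonances. A residual set remains. If $w$ is analytic or Gevrey, then its numbers $e_j$ obey such a bound. So on the residual set Treschev's series is not Gevrey, and every analytic symmetric table has some $\tau_n\ne0$. Moser's theorem gives stability.
\end{proof}

\end{document}
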